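\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\kod}{kod}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\divi}{div}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title[Curves with hyperelliptic normalizations]{A short proof of a
Reider-like theorem for curves with hyperelliptic normalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Knutsen, if curves with hyperelliptic normalizations on a
surface $S$ of nonnegative Kodaira dimension move in dimension at least five,
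or at least three when $p_g(S)>0$, then their class splits into two moving
parts with small intersection number. We give a short proof, in which the
numerical bound comes from one exact sequence. Knutsen's statement also allows
dimensions three and four on Enriques surfaces. We show that the reduction
given for that case fails, and we recover the case only in part, notably for
curves of self-intersection at least $132$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns families $V$ of irreducible curves $C$ with hyperelliptic
normalizations on a smooth complex projective surface $S$ with
$\kod(S)\geq0$. Let $\delta$ be the difference between the arithmetic and the
geometric genus of the curves. When $V$ is large, one expects the $g^1_2$s on
the normalizations to be accounted for by a linear system on $S$.

For smooth curves with $C^2\geq9$ this follows from Reider's theorem
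\cite{Re}. For singular curves, Flamini, Knutsen and Pacienza \cite{FKP2}
showed that $C$ is a sum of two algebraically moving classes when $p_g(S)>0$
and $\dim V\geq3$. Knutsen \cite[Thm.~3.3]{Kn} made this quantitative. Under
the same hypotheses, or when $\dim V\geq5$, he found a divisor $D$ such that
$D$ and $C-D$ move linearly, $D.(C-D)\leq\delta+2$, and the divisors of the
$g^1_2$s lie on deformations of $D$.

The proof in \cite{Kn} is the only one we know of. It imports from \cite{FKP2}
a version of Mumford's theorem on $0$-cycles and a refined bend-and-break
lemma, and uses them to degenerate $C$. To bound the intersection number, it
partially desingularizes the limit curve, which may be nonreduced, and studies
the adjoint systems of its subcurves by means of a maximal subdivisor.

Our observation is that the limit curve need not be analysed. Along with the
curve we degenerate the rational function $h$ of degree two, and we take the
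limit of the sheaf generated by $1$ and $h$. This limit is an extension of the
structure sheaves of two subschemes of $S$. Their divisorial parts are the
desired summands, and the bound $\delta+2$ is a comparison of Euler
characteristics (Lemma~\ref{lem:split}). The same function locates the fibre
where the curve breaks: one intersects its divisor with two sections
(Proposition~\ref{prop:dec}). No result of \cite{Kn} or \cite{FKP2} is used.

We obtain all the conclusions of \cite[Thm.~3.3]{Kn} under the hypotheses
above, which are those announced in the introduction of \cite{Kn}. In one
respect we fall short of the statement in the body of that paper, where the
threshold $3$ is also claimed for Enriques surfaces. The reduction on which
that claim rests is incorrect (Example~\ref{exa:enr}). We prove the claim by
another argument when $C^2\geq132$, but \emph{for Enriques surfaces with
$\dim V\in\{3,4\}$ and $C^2\leq130$ we have only partial results}.

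Several ideas are borrowed. Fixing two divisors of the $g^1_2$ comes from
\cite{FKP2,Kn}, and using the negativity of contracted sections is Mori's idea
\cite{Mo}. Lemma~\ref{lem:dim}(a),(b) is known from \cite{FKP2}, and we prove
(b) by Mumford's method \cite{Mu2}. Treating a pencil on the normalization as
a torsion-free sheaf on the singular curve is standard, see \cite{FKP1}. The
closing manipulation with the Hodge index theorem follows \cite{Kn}.

Section~\ref{sec:pairs} studies the variety of conjugate pairs.
Section~\ref{sec:reider} proves the main result, Theorem~\ref{thm:main}.
Section~\ref{sec:remarks}, on which nothing earlier depends, deals with
Enriques surfaces.

\section{Conjugate pairs and dimension bounds}\label{sec:pairs}

We work in the following setting:
\begin{equation}\label{eq:ass1}
\parbox{0.86\textwidth}{$S$ is a smooth complex projective surface with
$\kod(S)\geq0$, and $V$ is an irreducible variety of positive dimension
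parametrizing a flat family of distinct integral curves $C\subset S$ of
arithmetic genus $p_a$, whose normalizations are hyperelliptic of genus
$g\geq2$. We put $\delta:=p_a-g$.}
\end{equation}

After shrinking $V$, we may assume that $V$ is smooth and that the
normalizations form a smooth family $\cY\to V$, with fibrewise hyperelliptic
involution $\iota$ and natural morphism $f\colon\cY\to S$. We call the points
$(f(p),f(\iota p))$ \emph{conjugate pairs} and denote by
\[
Z=Z_V\subset S\times S
\]
the closure of the set of all of them. This variety is irreducible, dominates
both factors, and is preserved by the involution $j$ exchanging the factors.
The quotient $Z/j\subset\Sym^2(S)$, called $R_V$ in \cite{Kn}, is covered by
rational curves, the images of the $g^1_2$s.

\begin{lemma}\label{lem:dim}
Assume \eqref{eq:ass1}.
\begin{itemize}
\item[(a)] We have $\dim Z\leq3$.
\item[(b)] If $p_g(S)>0$ and $\dim V\geq3$, then $\dim Z=2$.
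\item[(c)] If $p_g(S)=0<q(S)$ and $\dim V\geq2$, then $V$ is a union of
irreducible subvarieties $V'$ with $\dim V'\geq\dim V-1$ and $\dim Z_{V'}=2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The canonical class of $\Hilb^2(S)$ is the class induced by $K_S$, so it
has an effective multiple. Hence $\Sym^2(S)$ is not uniruled.

(b) Suppose that $\dim Z=3$, and let $\omega\neq0$ be a holomorphic $2$-form
on $S$. The form $\pr_1^*\omega+\pr_2^*\omega$ on $S\times S$ is nondegenerate
at a general point of $Z$, so the kernel of its restriction to $Z$ is
generically a line field. Its pullback to $\cY$ is $\iota$-invariant. As a
hyperelliptic curve has no nonzero invariant holomorphic $1$-form, the
pullback has image zero in $\Omega^1_V\otimes\Omega^1_{\cY/V}$. Therefore the
fibres of $\cY$ map to integral curves of the line field. Only one of these
passes through a general point of $Z$, so $\dim V\leq2$, a contradiction.

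(c) By \cite[Thm.~VI.13]{Be}, the minimal model of $S$ is $(B\times F)/G$,
where $B$ and $F$ are irrational curves, $G$ is a finite group acting
faithfully on each, $B/G$ is elliptic, and either $B$ is elliptic with $G$
acting on it by translations, or $F$ is elliptic and $G$ acts freely on
$B\times F$. In the second case, let $G_0\subset G$ be the subgroup acting on
$F$ by translations. The other elements have fixed points on $F$, hence none
on $B$, so $B/G_0\to B/G$ is \'etale, and we replace $B,F,G$ by their
quotients by $G_0$. In both cases $S$ dominates a surface $S'=(B\times F)/G$
with $\kod(S')\geq0$, on which the elliptic curve $B$ acts by translations.

Let $a\colon S\to B/G$ be the projection. The sum $a(x)+a(x')$ is constant on
the conjugate pairs of each curve, since the $g^1_2$ is rational. This defines
a morphism $V\to B/G$, and we let $V'$ be any component of a fibre. Translation
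by $B$ changes the sum. So if $Z_{V'}$ were a threefold, the translates of its
image would fill $\Sym^2(S')$, which is not uniruled.
\end{proof}

An irreducible curve $G\subset Z$ is \emph{symmetric} if $j(G)=G$. In that
case $\pr_1(G)=\pr_2(G)$ is a curve on $S$ containing both points of each pair
in $G$.

\begin{lemma}\label{lem:count}
Assume \eqref{eq:ass1}, and that $q(S)=0$ or $\dim Z=2\leq\dim V$. Then the
curves $\pr_1(G)$, with $G\subset Z$ symmetric, lie in countably many linear
systems. In particular, the members of $V$ are linearly equivalent.
\end{lemma}

\begin{proof}
If $q(S)=0$, then $\Pic S$ is countable. In the other case, let $U\subset Z$
be a smooth dense open subset on which $j$ acts freely. A smooth
compactification of the surface $U/j$ carries a family of rational curves of
dimension at least two, so its Albanese map is constant. Hence $\Pic(U/j)$ is
countable. All but finitely many symmetric curves meet $U$, and there they are
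pulled back from $U/j$. Their strict transforms on a resolution of $Z$
therefore have countably many classes. Pushing forward to $S$ gives positive
multiples of the classes of the $\pr_1(G)$. This suffices, as multiplication
by a positive integer has finite kernel on $\Pic S$.

The members of $V$ are among the $\pr_1(G)$, so the morphism $V\to\Pic S$ has
countable image and is constant.
\end{proof}

We say that a linear system $|D|$ \emph{joins} $Z$ if for every $(x,x')\in Z$
some member of $|D|$ contains $x$ and $x'$. This implies $h^0(D)\geq2$. If
$|D|$ does not join $Z$, then the pairs that lie on one of its members form a
proper closed subset of $Z$.

\section{The Reider-like theorem}\label{sec:reider}

The numerical bound is a general fact about degenerations of curves carrying a
pencil. It holds on any smooth projective surface $S$.

\begin{lemma}\label{lem:split}
Let $Y\to T$ be a fibration of a normal projective surface over a smooth
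curve. Let $f\colon Y\to S$ be a morphism mapping the general fibre, of genus
$g$, birationally onto a curve of arithmetic genus $p_a$. Let $h$ be a
rational function on $Y$ of degree $k>0$ on the general fibre. Then for every
$o\in T$ the limit curve $C_o\subset S$ is a sum $A+B$ of effective, possibly
zero, divisors such that
\begin{itemize}
\item[(a)] $A.B\leq p_a-g+k$;
\item[(b)] if $\Theta$ is a component of $Y_o$ not contracted by $f$, then
$f(\Theta)\subset A$ when $\ord_\Theta h>0$, and $f(\Theta)\subset B$ when
$\ord_\Theta h\leq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cC\subset S\times T$ be the image of $Y$, so that $C_o$ is its fibre
over $o$, and put
\[
\cM:=\cO_\cC+h\,\cO_\cC\subset\mathbb C(Y).
\]
This coherent sheaf is torsion-free on $\cC$, hence flat over $T$. Its general
fibre has finite colength in the direct image of a line bundle of degree $k$
on the corresponding fibre of $Y$, namely the one given by the poles of $h$.
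So if $t$ is a local parameter at $o$, the sheaf $M:=\cM/t\cM$ on $S$
satisfies $\chi(M)\leq k+1-g$.

The class of $h$ generates a subsheaf of $M$, and the class of $1$ generates
the quotient. Thus there are closed subschemes $A',B'\subset S$ and an exact
sequence
\begin{equation}\label{eq:key}
0\longrightarrow\cO_{B'}\stackrel{h}{\longrightarrow}M
\longrightarrow\cO_{A'}\longrightarrow0 .
\end{equation}
Let $A$ and $B$ be the divisorial parts of $A'$ and $B'$. At the generic point
of a component of $C_o$ the module $\cM/\cO_\cC$ has finite length, so
multiplication by $t$ on it has kernel and cokernel of equal length. By the
snake lemma, $M$ and $\cO_{C_o}$ have the same length there. Hence $A+B=C_o$.

The surjections $\cO_{A'}\to\cO_A$ and $\cO_{B'}\to\cO_B$ have kernels of
finite length. Adjunction and \eqref{eq:key} therefore give
\[
1-p_a+A.B=\chi(\cO_A)+\chi(\cO_B)\leq\chi(M)\leq k+1-g,
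\]
which is (a).

By \eqref{eq:key}, a local function in the ideal of $A'$ pulls back to an
element of $h\,\cO_\cC+t\,\cO_\cC$. It thus vanishes on $\Theta$ if
$\ord_\Theta h>0$. A local function in the ideal of $B'$ pulls back to an
element of $h^{-1}t\cM=(t/h)\,\cO_\cC+t\,\cO_\cC$. It thus vanishes on
$\Theta$ if $\ord_\Theta h\leq0$. This is (b).
\end{proof}

It remains to find a fibre in which $h$ has different orders along two moving
components.

\begin{prop}\label{prop:dec}
Assume \eqref{eq:ass1}, and that either $\dim Z=2$ and $\dim V\geq3$, or
$q(S)=0$ and $\dim V\geq5$. Then the members of $V$ are linearly equivalent to
a sum $A+B$ such that $A.B\leq\delta+2$ and both $|A|$ and $|B|$ join $Z$.
\end{prop}

\begin{proof}
Take a very general point of $\cY\times_V\cY$, and let $(x,x')$ and $(y,y')$
be the two conjugate pairs it defines. The four points are distinct. None of
them lies on a rational curve, because $S$ contains only countably many such
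curves. By Lemma~\ref{lem:count} and the remark after it, we may also assume:
\begin{equation}\label{eq:general}
\parbox{0.8\textwidth}{if a symmetric curve $G\subset Z$ passes through
$(x,x')$ or $(y,y')$, then $|\pr_1(G)|$ joins $Z$.}
\end{equation}

By hypothesis and Lemma~\ref{lem:dim}(a) we have $\dim V+2>2\dim Z$. So the
fibre of $\cY\times_V\cY\to Z\times Z$ through our point contains an
irreducible curve. It parametrizes a nonconstant family of members of $V$ that
share the two conjugate pairs. Let $T$ be its smooth projective model, and let
$Y$ be the normalization of the closure of the image of this family in
$Z\times T$. We keep the names $f\colon Y\to S$ for the first projection and
$\iota$ for the involution induced by $j$. Replacing $T$ by a finite cover, we
may assume that all fibres of $Y\to T$ are reduced.

There are sections $\sigma,\iota\sigma,\tau,\iota\tau$ of $Y\to T$ that $f$
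contracts to $x,x',y,y'$; in particular they are disjoint. They cut two
divisors of the $g^1_2$ on the generic fibre, so there is a rational function
$h$ on $Y$ with
\[
\divi(h)=\sigma+\iota\sigma-\tau-\iota\tau+N,
\]
where $N$ is supported in fibres.

We use Mumford's rational intersection numbers on the normal surface $Y$
\cite[II(b)]{Mu1}. They satisfy the Hodge index theorem, are nonnegative for
distinct irreducible curves, and vanish for disjoint ones. As $f$ is
surjective and contracts $\sigma$ and $\tau$, we have $\sigma^2<0$ and
$\tau^2<0$. Intersecting $\divi(h)$ with these two sections gives
\[
N.\sigma=-\sigma^2>0>\tau^2=N.\tau .
\]
Hence there is a point $o\in T$ such that, summing over the components of
$Y_o$,
\[
\sum_\Theta(\Theta.\sigma)\ord_\Theta h>\sum_\Theta(\Theta.\tau)\ord_\Theta h .
\]
On each side the weights are nonnegative and add up to $1$. So $Y_o$ has
components $\Theta_1$ meeting $\sigma$ and $\Theta_2$ meeting $\tau$ with
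$\ord_{\Theta_1}h>\ord_{\Theta_2}h$. Multiplying $h$ by a power of a local
parameter at $o$, we arrange that
\[
\ord_{\Theta_1}h>0=\ord_{\Theta_2}h .
\]

Since $Y$ is finite over $Z\times T$, the image of $\Theta_1$ in $Z$ is a
curve $G$ through $(x,x')$. One of its projections is a curve through $x$ or
$x'$, so $\Theta_1$ is irrational. On the other hand, the general fibre of
$Y/\iota\to T$ is $\PP^1$, so all components of its fibres are rational. It
follows that $\iota\Theta_1=\Theta_1$. Thus $G$ is symmetric,
$f(\Theta_1)=\pr_1(G)$ is a curve, and $|f(\Theta_1)|$ joins $Z$ by
\eqref{eq:general}. The same holds for $\Theta_2$.

Lemma~\ref{lem:split} now gives $C_o=A+B$ with $A.B\leq\delta+2$,
$f(\Theta_1)\subset A$ and $f(\Theta_2)\subset B$. Hence $|A|$ and $|B|$ join
$Z$. By Lemma~\ref{lem:count}, $C_o$ is linearly equivalent to the members
of~$V$.
\end{proof}

For the theorem we assume that
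\begin{equation}\label{eq:ass2}
\dim V\geq
\begin{cases}
3&\text{if $p_g(S)>0$ or $\dim Z=2$,}\\
5&\text{otherwise.}
\end{cases}
\end{equation}
In place of ``$\dim Z=2$'', \cite{Kn} has ``$S$ is Enriques''; see
Section~\ref{sec:remarks}.

\begin{thm}\label{thm:main}
Under \eqref{eq:ass1} and \eqref{eq:ass2}, there are an effective divisor $D$
and a member $C$ of $V$ with $h^0(D)\geq2$, $h^0(C-D)\geq2$,
$D^2\leq(C-D)^2$ and
\begin{equation}\label{eq:ineq}
0\leq2D^2\stackrel{(i)}{\leq}D.C\leq D^2+\delta+2
\stackrel{(ii)}{\leq}2(\delta+2).
\end{equation}
At least one of $(i)$ and $(ii)$ is an equality if and only if $C\equiv2D$.

Moreover, the Hilbert scheme of $S$ contains a complete irreducible variety
$V_D\ni[D]$ with the following property. For a general member $C'$ of $V$
there is a complete rational curve $V_D(C')\subset V_D$ such that the general
conjugate pair of $C'$ lies on a divisor parametrized by $V_D(C')$.
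\end{thm}

\begin{proof}
Suppose first that $\dim Z=2$ or $q(S)=0$. By Lemma~\ref{lem:dim}(b), this
includes the case $p_g(S)>0$, and Proposition~\ref{prop:dec} applies. Let $D$
be one of $A$ and $B$, chosen with $2D.C\leq C^2$, that is, with
$D^2\leq(C-D)^2$. Note that $C$ is nef and $C^2>0$.

If $D^2<0$, let $D_0$ be the moving part of $|D|$. Then $|D_0|$ and $|C-D_0|$
still join $Z$, while $D_0.C\leq D.C$ and $D_0^2\geq0>D^2$. Hence
$D_0.(C-D_0)<D.(C-D)$, and we replace $D$ by $D_0$. So we may assume
$D^2\geq0$.

The Hodge index theorem gives $D.C>0$ and
\[
2(D.C)D^2\leq C^2D^2\leq(D.C)^2,
\]
whence $(i)$. The middle inequality in \eqref{eq:ineq} says that
$D.(C-D)\leq\delta+2$. Together with $(i)$ it implies $(ii)$, and shows that
equality in $(ii)$ forces equality in $(i)$. If $(i)$ is an equality, then
$C^2=2D.C=4D^2$, so $(C-2D).C=(C-2D)^2=0$ and $C\equiv2D$. Conversely,
$C\equiv2D$ gives equality in $(i)$.

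Put $V_D=|D|$, and let $C'$ be a member of $V$. Containing the generic divisor
of its $g^1_2$ is a linear condition on $H^0(D)\otimes\mathbb C(\PP^1)$, and
it has a nonzero solution because $|D|$ joins $Z$. A solution defines a
morphism $\PP^1\to|D|$. This morphism is not constant: since
$h^0(C-D)\geq2$, no member of $|D|$ contains $C'$. Its image is $V_D(C')$.

In the remaining case we have $p_g(S)=0<q(S)$ and $\dim V\geq5$, and we apply
the above to the subfamilies $V'$ of Lemma~\ref{lem:dim}(c). For each member
$C$ of $V$ we obtain a divisor $D$ that satisfies the first part of the
theorem and such that every conjugate pair of $C$ lies on a member of $|D|$.
These divisors have bounded degree, so the systems $|D|$ lie in finitely many
irreducible components $H$ of the Hilbert scheme. For each $H$, the members
$C$ that admit such a $D$ with $|D|\subset H$ form a constructible subset of
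$V$. One of these subsets contains a dense open set, and we take
$V_D=H_{\mathrm{red}}$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

From now on $S$ is an Enriques surface, with $K3$ cover $X\to S$. We use two
facts from \cite[\S\S\,2.7, 3.2, 5.7]{CD}. First, for a nef divisor $C$ with
$C^2>0$ there is an elliptic pencil $|2E|$ with $(E.C)^2\leq C^2$. Second, for
every elliptic pencil on $S$ there is a divisor of degree two on its fibres,
and the associated Jacobian surface is rational.

\subsection{The reduction to the $K3$ cover}
The proof of \cite[Prop.~3.1]{Kn} deduces $\dim Z=2$ from $\dim V\geq3$ by
asserting that $\Sym^2(X)\to\Sym^2(S)$ is unramified. This map has degree four
but only three points over each point of the diagonal, so the assertion is
false. The conclusion fails as well.

\begin{exa}\label{exa:enr}
Fix an elliptic pencil on $S$, and let $R\subset\Sym^2(S)$ be the threefold
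swept out by the symmetric squares of its smooth fibres. It is birationally a
conic bundle over $\Pic^2(S/\PP^1)$, which is rational by the second fact
above. Hence $R$ is rationally connected \cite{GHS}, and is covered by
families of rational curves of arbitrarily large dimension.

Let $\Gamma$ be a very general member of such a family. Its inverse image in
$S\times S$ is irreducible, because no rational curve passes through a very
general point of $S$. So this inverse image projects onto an irrational curve
$C\subset S$, and $\Gamma$ comes from a $g^1_2$ on the normalization of $C$.
Curves of geometric genus one move in dimension at most one on $S$, so they
only account for families of $\Gamma$'s of dimension at most two. We thus
obtain families as in \eqref{eq:ass1} with $Z/j=R$. Passing to general
subfamilies, we get them in every dimension $\geq3$.
\end{exa}

The reduction is valid when $K_S$ pulls back to the trivial bundle on the
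normalizations. In that case $f\colon\cY\to S$ lifts to $X$ after an \'etale
base change. If $\dim V\geq3$, then Lemma~\ref{lem:dim}(b) applied on $X$
gives $\dim Z=2$, and Theorem~\ref{thm:main} applies.

\subsection{The case $C^2\geq132$}
In large degree, an elliptic pencil supplies the divisor $D$ without any
degeneration.

\begin{prop}\label{prop:enr}
Assume \eqref{eq:ass1}, with $S$ an Enriques surface and $C^2>0$. If
$C^2\geq12\,E.C$ for some elliptic pencil $|2E|$, and in particular if
$C^2\geq132$, then the conclusions of Theorem~\ref{thm:main} hold.
\end{prop}

\begin{proof}
Put $d=E.C>0$. If $C^2\geq132$, then choosing $E$ with $d^2\leq C^2$ gives
$C^2\geq12d$, whether $d\leq11$ or $d\geq12$.

For $D=2E$ or $4E$ we have $D^2=0<(C-D)^2$ and $E.(C-D)>0$, so
$h^0(C-D)\geq2$ by Riemann--Roch. As in the proof of Theorem~\ref{thm:main},
it is enough to show that for one of these two divisors $|D|$ joins $Z$ and
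\[
D.C\leq\delta+2=\tfrac12C^2+3-g .
\]
Let $\widetilde C$ be the normalization of a general member, let
$h\colon\widetilde C\to\PP^1$ be the double cover, and let
$s\colon\widetilde C\to\PP^1$ be the map of degree $2d$ given by $|2E|$.

If $s$ does not factor through $h$, then $(s,h)$ is birational onto its image
in $\PP^1\times\PP^1$, so $g\leq2d-1$ and $\delta+2\geq4d+4$. We take $D=4E$;
the system $|D|$ joins $Z$ because $h^0(D)=3$.

If $s=\beta\circ h$, then $|2E|$ joins $Z$, and we need $\delta+2\geq2d$. This
is clear if $g\leq4d+3$. Otherwise, pull the elliptic fibration back by
$\beta$, which has degree $d$. The result is an integral hypersurface in
$S\times\PP^1$, smooth outside finitely many fibres. Its dualizing sheaf is
numerically $(2d-2)F$, where $F$ is a fibre. On the minimal resolution
$\widehat S$ of its normalization we therefore have
$K_{\widehat S}\equiv(2d-2)F-\Delta$, with $\Delta$ effective and vertical.
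The curve $\widetilde C$ maps birationally onto a curve
$\widehat C\subset\widehat S$ with $\widehat C.F=2$, so
$\widehat C^2\geq2g+2-4d$ by adjunction. The morphism
$p\colon\widehat S\to S$ has degree $d$, and $p_*\widehat C=C$. The Hodge
index theorem applied to $p^*C$ and $\widehat C$ yields
$C^2\geq d\,\widehat C^2$. Hence
\[
\delta+2-2d\geq d(g+1-2d)+3-g-2d=(d-1)(g-2d-3)\geq0. \qedhere
\]
\end{proof}

The only case of \cite[Thm.~3.3]{Kn} not proved here is thus that of an
Enriques surface with $\dim V\in\{3,4\}$, $\dim Z=3$ and $C^2<12\,E.C$ for
every elliptic pencil $|2E|$, which forces $C^2\leq130$. In this case we know
neither a proof nor a counterexample.

\begin{thebibliography}{FKP2}

\bibitem[Be]{Be} A.~Beauville, \emph{Complex algebraic surfaces}, 2nd ed.,
London Math. Soc. Student Texts 34, Cambridge Univ. Press, 1996.

\bibitem[CD]{CD} F.~Cossec, I.~Dolgachev, \emph{Enriques surfaces I}, Progress
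in Math. 76, Birkh\"auser, 1989.

\bibitem[FKP1]{FKP1} F.~Flamini, A.~L.~Knutsen, G.~Pacienza, \emph{Singular
curves on a $K3$ surface and linear series on their normalizations},
Internat. J. Math. 18 (2007), 671--693.

\bibitem[FKP2]{FKP2} F.~Flamini, A.~L.~Knutsen, G.~Pacienza, \emph{On families
of rational curves in the Hilbert square of a surface}, with an appendix by
E.~Sernesi, arXiv:0704.1367.

\bibitem[GHS]{GHS} T.~Graber, J.~Harris, J.~Starr, \emph{Families of
rationally connected varieties}, J. Amer. Math. Soc. 16 (2003), 57--67.

\bibitem[Kn]{Kn} A.~L.~Knutsen, \emph{Remarks on families of singular curves
with hyperelliptic normalizations}, arXiv:0705.0906. All our references are to
the arXiv text.

\bibitem[Mo]{Mo} S.~Mori, \emph{Projective manifolds with ample tangent
bundles}, Ann. of Math. 110 (1979), 593--606.

\bibitem[Mu1]{Mu1} D.~Mumford, \emph{The topology of normal singularities of
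an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES 9
(1961), 5--22.

\bibitem[Mu2]{Mu2} D.~Mumford, \emph{Rational equivalence of $0$-cycles on
surfaces}, J. Math. Kyoto Univ. 9 (1969), 195--204.

\bibitem[Re]{Re} I.~Reider, \emph{Vector bundles of rank $2$ and linear
systems on algebraic surfaces}, Ann. of Math. 127 (1988), 309--316.

\end{thebibliography}

\end{document}
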